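\documentclass[11pt,oneside,reqno]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\bx}{\mathrm{Box}}

\begin{document}

\title[Off the Trail]{Off the Trail: \\ Player-Funded Tug-of-War on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In player-funded tug-of-war, Maxine and Mina move a counter along the edges of a graph. Before each turn both pay a stake from their own funds, and each wins the move with probability proportional to her stake. Victory is worth one to Maxine and $x$ to Mina. Hammond proved that the game on $\Z$ has a time-invariant Nash equilibrium exactly when $x \in [\lambda,\lambda^{-1}]$, for a constant whose numerical value is about $0.9999$. He asked whether anything similar happens on other gameboards.

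We prove that \emph{the same constant} constrains every undirected graph. If victory is decided by the behaviour of play at infinity, according to any rule, then no time-invariant equilibrium exists unless $x \in [\lambda,\lambda^{-1}]$. This condition is also sufficient on lattices, cylinders, leafless trees and Euclidean space, with their natural victory rules. On finite graphs with target sets we show that equilibria always exist, but that, for $x$ outside the same interval, each of them has a battle of unit order next to the weaker player's target. We also prove that every equilibrium on every undirected graph has a battlefield, with doubly exponential bounds on the territories that it separates.
\end{abstract}

\maketitle

\chapter{Introduction}

Tug-of-war has been studied in two forms. In the economists' game, which goes back to Harris and Vickers~\cite{HV}, the players pay to influence who moves next, and the board is usually an interval. In the game of Peres, Schramm, Sheffield and Wilson~\cite{PSSW}, a fair coin decides who moves, and the board may be any graph or a Euclidean domain. Hammond~\cite{H} solved a game of the first kind on $\Z$, the Trail of Lost Pennies, and proposed that its main features should persist on general boards. This article treats the player-funded game on all undirected boards at once.

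\section{A guide to the problem and the results}

\subsection{Two premises}
Two principles organise~\cite{H}. The first is called \emph{Incentive Inch, Outcome Mile}: a very small difference between the prizes is enough to destroy the balance of the contest. On $\Z$, a time-invariant equilibrium exists only if the ratio $x$ of the prizes lies in $[\lambda,\lambda^{-1}]$, where $1-\lambda$ is numerically about $10^{-4}$. The second is that serious spending takes place on a \emph{battlefield}, on either side of which one player's victory is nearly certain.

The proofs in~\cite{H} use a recursion that determines an equilibrium from its values at two adjacent sites. A general graph has no such recursion. The players choose directions as well as stakes, and one player's move need not reverse the other's. The game is not zero-sum, and a player's value is not an increasing function of the neighbouring values. Chapter~6 of~\cite{H} asks whether other infinite boards have their own narrow intervals of admissible prize ratios, and whether they have battlefields.

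\subsection{The conclusions, informally}
We find that the line is extremal: no undirected board, of any dimension or degree, tolerates more asymmetry than $\Z$ does.
\begin{enumerate}
\item If $x > \lambda^{-1}$, then in every equilibrium on every board some vertex next to Maxine's target carries stakes of unit order. If she can win only at infinity, there is no equilibrium. On $\Z^d$, $\R^d$ and many other boards, equilibria exist exactly for $x \in [\lambda,\lambda^{-1}]$.
\item Every finite board has an equilibrium, for every $x$.
\item Every equilibrium has a battlefield. Along routes from Mina's target that avoid it, her chance of failing to win is doubly exponentially small in the distance to it. If $x \geq 4/3$, the route need only avoid Maxine's target.
\end{enumerate}

\subsection{The method}
Plot the two players' expected payoffs from each vertex as a point in the plane. An equilibrium on $\Z$ then traces a convex polygon with infinitely many sides. We show that these polygons are barriers for equilibria on all other boards.

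Slide a polygon towards the plotted points until it touches them. Because every move can be undone, positive stakes at a point of contact force the board to reproduce the one-dimensional equilibrium exactly. Contact with vanishing stakes is excluded by a submartingale. When $x > \lambda^{-1}$, these barriers and a gradient estimate give a Harnack inequality for Mina's shortfall from her prize. That inequality is incompatible with the existence of a battlefield.

\section{Earlier work}

\subsection{In economics}
The rule for a single turn is Tullock's lottery~\cite{T}. Tug-of-war on an interval has been analysed by Harris and Vickers~\cite{HV}, Konrad and Kovenock~\cite{KK}, and Karag\"ozo\u{g}lu, Sa\u{g}lam and Turan~\cite{KST}. More general contest rules are treated by Ewerhart and Teichgr\"aber~\cite{ET}, who study symmetric equilibria, and by Deng, Fu, Li and Wu~\cite{DFLW}, who study how much of a common prize is dissipated. In these works the record of battles won determines the position. The winner of a battle does not choose a move.

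\subsection{In mathematics}
The closest works are~\cite{H} and its sequel~\cite{BB}. The sequel varies the turn rule and passes to a diffusion limit, always in one dimension. Fu, Hammond and Pete~\cite{FHP} solve a zero-sum relative, with allocated budgets, on a class of trees.

Several of our ideas have known ancestors. The use of backtracking to compare successive increments comes from~\cite{PSSW}. Our polygons play the part that cones play for the infinity Laplacian~\cite{CEG} and that exponential cones play for its biased version~\cite{PPS}. Sliding a barrier until contact is a standard device for elliptic equations. The existence proof starts from the usual fixed point argument for discounted stochastic games~\cite{F}. The facts that we take from~\cite{H} are collected in Theorem~\ref{t.hammond}.

\chapter{Main results}

\section{Gameboards, strategies and equilibria}

\begin{definition}
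A \emph{gameboard} consists of an undirected graph $(V,E)$, disjoint \emph{targets} $\partial_+,\partial_- \subset V$, and disjoint sets $W_+,W_-$ of infinite paths in the set of \emph{open} vertices $O = V \setminus (\partial_+ \cup \partial_-)$. Paths may revisit vertices. We require the following.
\begin{enumerate}
\item The set $O$ is non-empty and induces a connected graph.
\item The sets $W_\pm$ are Borel for the product of the discrete topologies, and membership of them is unchanged when the first vertex of a path is deleted.
\item Each player can win: for each sign, $\partial_\pm$ has an open neighbour or $W_\pm \neq \emptyset$.
\end{enumerate}
The gameboard is \emph{finite} if $V$ is finite and $W_+ = W_- = \emptyset$.
\end{definition}
The targets may be empty, and there is no restriction on the size of $V$ or on the degrees.

Fix $x \in (0,\infty)$. A counter starts at $X_0 \in O$. At each turn, Maxine pays a stake $a \geq 0$ and Mina simultaneously pays $b \geq 0$. Maxine wins the turn with probability $a/(a+b)$, read as $1/2$ if $a=b=0$. Otherwise Mina wins it. The winner moves the counter to a neighbouring vertex. Play stops when a target is reached, and $X_t$ is then held constant.

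Maxine wins the game if the counter reaches $\partial_+$ or its path lies in $W_+$. Mina wins in the corresponding events for $\partial_-$ and $W_-$. The \emph{terminal payoff}, with Maxine's listed first, is $(1,0)$ if Maxine wins, $(0,x)$ if Mina wins, and $(0,0)$ otherwise. A player's net payoff is her terminal payoff less the sum of her stakes.

A strategy assigns to each history of positions and turn winners a stake and a countably supported law for the move. It is \emph{time-invariant} if these depend only on the present position. An \emph{equilibrium} is a pair of time-invariant strategies such that, from any starting vertex, neither player can raise her mean net payoff by changing to any other strategy. For an equilibrium, we write $a(v)$ and $b(v)$ for the stakes at $v \in O$, and
$$
z(v) = \big(m(v),n(v)\big)
$$
for Maxine's and Mina's mean net payoffs from $v$. On the targets, $z$ is the terminal payoff.

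\section{Trails and the constant $\lambda$}

\begin{definition}
A \emph{trail} is a sequence of points $y_i = (m_i,n_i) \in \R^2$ and stakes $a_i,b_i>0$, indexed by $i \in \Z$, such that
\begin{equation}\label{e.trail}
y_{i+1} - y_i = \big( 2a_i+b_i \, , \, -b_i^2/a_i \big) \, , \qquad
y_{i-1} - y_i = \big( -a_i^2/b_i \, , \, a_i+2b_i \big) \, .
\end{equation}
We set $\phi_i = (n_{i-1}-n_i)/(m_i-m_{i-1})$.
\end{definition}
Equations~\eqref{e.trail} rearrange the ABMN equations of~\cite{H}, where trails are called positive ABMN solutions. Translating the points gives another trail, as does dilating the points and stakes by a common factor.

\begin{theorem}[Hammond~{\cite[Chapters 2 and 3]{H}}]\label{t.hammond}
\leavevmode
\begin{enumerate}
\item Every trail has finite limits $(m_{-\infty},n_{-\infty})$ and $(m_\infty,n_\infty)$. The values taken by the \emph{Mina margin} $(n_{-\infty}-n_\infty)/(m_\infty-m_{-\infty})$ over all trails form an interval $[\lambda,\lambda^{-1}]$, with $0 < \lambda \leq 0.999904$.
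\item For each $\phi>0$ there is a trail with $\phi_0=\phi$, unique up to translation and dilation.
\item Suppose a trail has limits $(0,x)$ and $(1,0)$. Let its stakes be played on $\Z$, with Maxine moving right and winning at $+\infty$, and Mina moving left and winning at $-\infty$. Then the mean net payoffs from $i$ are $y_i$.
\end{enumerate}
\end{theorem}
Numerical work in~\cite{H} indicates that $\lambda \approx 0.999903$. Our proofs do not use its value.

\section{The constant $\lambda$ is universal}

Call a gameboard \emph{graded} if it has no targets and there is a function $h:V \to \Z$ with three properties: $|h(u)-h(v)| \leq 1$ whenever $u \sim v$; every $v$ has neighbours at both heights $h(v) \pm 1$; and $W_\pm = \{ h(X_t) \to \pm\infty \}$.

\begin{theorem}\label{t.main}
\leavevmode
\begin{enumerate}
\item Let $x > \lambda^{-1}$. There is $\epsilon>0$, depending only on $x$, such that in every equilibrium on every gameboard some open neighbour $v$ of $\partial_+$ has $a(v)+b(v) \geq \epsilon$. For $x<\lambda$, the same holds with $\partial_-$ in place of $\partial_+$.
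\item A gameboard without targets has no equilibrium unless $x \in [\lambda,\lambda^{-1}]$.
\item A graded gameboard has an equilibrium if and only if $x \in [\lambda,\lambda^{-1}]$.
\end{enumerate}
\end{theorem}

Examples of graded gameboards include:
\begin{itemize}
\item $\Z^d$ with any finite symmetric generating set, where the players try to send a non-zero linear functional $\psi$ to $\pm\infty$. Take $h = \lfloor \psi/k \rfloor$, with $k$ the maximum of $\psi$ on the generators.
\item $\R^d$ with steps of length at most a given number, as in~\cite{PSSW}, and the same objective.
\item The Cartesian product of $\Z$ with any connected graph.
\item Any tree without leaves, where the players try to escape on opposite sides of a given edge.
\end{itemize}
The equilibria excluded by the theorem are not assumed to respect the grading or any symmetry.

Theorem~\ref{t.main}(1) has content on every finite gameboard, because of the next result.

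\begin{theorem}\label{t.exist}
Every finite gameboard has an equilibrium, for every $x \in (0,\infty)$.
\end{theorem}

\section{Battlefields}

Mina's \emph{shortfall} is $d(v) = x - n(v)$. It equals her mean total cost plus $x$ times the probability that she does not win. Maxine's mean total cost is at most her own chance of winning, and so is at most $d(v)/x$. A small shortfall therefore means that Mina almost certainly wins and that little is spent.

For integers $\ell \geq 1$ and $r \geq 0$, an \emph{$(\ell,r)$-route to $v$ avoiding $F \subset V$} is a path $v_0,\dots,v_\ell=v$ such that $v_0 \in \partial_-$, while $v_1,\dots,v_\ell$ are open and at graph distance greater than $r$ from $F$.

\begin{theorem}\label{t.battle}
For each $x>0$ there are constants $c,C>0$ such that the following hold for every equilibrium on every gameboard.
\begin{enumerate}
\item The \emph{battlefield} $\mc{B} = \{ v \in O : a(v)+b(v) \geq c \}$ is non-empty.
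\item If there is an $(\ell,r)$-route to $v$ avoiding $\mc{B}$, then $d(v) \leq C \ell^2 \, 2^{-2^r}$.
\item If $x \geq 4/3$ and there is an $(\ell,r)$-route to $v$ avoiding $\partial_+$, then $d(v) \leq C \ell^2 \exp\{-c\,2^r\}$.
\end{enumerate}
\end{theorem}
The same statements hold with the players exchanged. For an example of the third part, take a lattice box of side $N$, in any dimension, with two opposite faces as targets. In every equilibrium, Mina's shortfall is at most $1/N$ outside a layer of width $\log_2\log N+O(1)$ along Maxine's face. We do not claim that the constant $4/3$ is optimal.

\section{The structure of the article}
Chapter~\ref{c.tools} collects basic tools, and Chapter~\ref{c.battle} proves Theorem~\ref{t.battle}. The comparison with trails is carried out in Chapter~\ref{c.compare} and applied in Chapter~\ref{c.main} to prove Theorem~\ref{t.main}(1,2). Chapter~\ref{c.exist} proves Theorems~\ref{t.main}(3) and~\ref{t.exist}.

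\chapter{Some basic tools}\label{c.tools}

Inequalities between points of $\R^2$ are coordinatewise, and slopes are quoted in absolute value. \emph{Role reversal} exchanges $(m,a)$ with $(n,b)$ and reverses the index of a trail. For any pair of stakes, we write
$$
A = 2a+b \, , \qquad B = a+2b \, , \qquad \beta = b/a \quad \text{(when $a>0$)} \, .
$$
Note that $A \leq 2B$ and $B \leq 2A$.

\section{A single turn}

A \emph{state} is a quadruple $\xi=(m,n,a,b)$ with $a,b \geq 0$. Its \emph{payoff} is $z=(m,n)$. The state is \emph{idle} if $a=b=0$ and \emph{active} if $a,b>0$. For an active state, set
\begin{equation}\label{e.children}
z_+ = \big( m+A \, , \, n-b^2/a \big) \, , \qquad z_- = \big( m-a^2/b \, , \, n+B \big) \, .
\end{equation}
The segments $[z_-,z]$ and $[z,z_+]$ have the respective slopes
$$
L(\beta) = \beta(1+2\beta) \qquad \text{and} \qquad R(\beta) = \frac{\beta^2}{2+\beta} \, .
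$$
Both $L$ and $R$ are increasing bijections of $(0,\infty)$.

An equilibrium attaches a state to each open vertex. The first-order conditions in the next lemma are those of the one-turn game called Penny Forfeit in~\cite{H}.

\begin{lemma}\label{l.turn}
Consider an equilibrium and an open vertex $v$ with state $(m,n,a,b)$.
\begin{enumerate}
\item We have $m,n \geq 0$ and $m+n/x \leq 1$. Almost surely, $z(X_t)$ converges to the terminal payoff.
\item The state is idle or active, and $\sup_{u \sim v} m(u) = m+A$ and $\sup_{u \sim v} n(u) = n+B$.
\item If the state is active, then the mean of $z$ after Maxine's move is $z_+$, and the first coordinate is non-random. The mean after Mina's move is $z_-$, and the second coordinate is non-random.
\item The increment over one turn from $v$ satisfies $\E\,\Delta z = (a,b)$, $\E|\Delta m| \leq 2A$ and $\E|\Delta n| \leq 2B$.
\end{enumerate}
\end{lemma}

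{\bf Proof: (1).} A player may stake nothing for ever, so $m,n \geq 0$ and the mean total costs are finite. The quantities $m$ and $n/x$ are at most the players' winning probabilities. Finally, $z(X_t)$ is the conditional mean of the terminal payoff less that of the remaining costs. The first converges to the terminal payoff by L\'evy's theorem. Each coordinate of the second is a non-negative supermartingale whose mean tends to zero.

{\bf (2,3).} We use deviations at the first turn only. If just one stake were positive, halving it would be profitable. If both vanish, Maxine can secure any move with an arbitrarily small stake, so $m \geq \sup_{u \sim v} m(u)$. Equality holds because $m$ is an average of neighbouring values. The same applies to $n$.

If both stakes are positive, Maxine's move must be supported on neighbours that maximise $m$. Let $m_+$ be the maximum, let $m_-$ be the mean of $m$ after Mina's move, and put $M=m_+-m_-$. The stake $a$ maximises $a' \mapsto m_- + Ma'/(a'+b)-a'$, with maximum value $m$. Hence $M=(a+b)^2/b$, so that $m-m_-=a^2/b$ and $m_+-m=A$. The argument for Mina is the same.

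{\bf (4).} The first claim is the Markov property. Since $\Delta m \leq A$ and $\E\,\Delta m \geq 0$, we have $\E|\Delta m| \leq 2\,\E(\Delta m)^+ \leq 2A$, and similarly for $n$. \qed

\section{Limit states and idle contact}

Consider a sequence of equilibria, indexed by $j$, with a common value of $x$ but possibly different gameboards. Its \emph{limit set} $\mc{S}$ consists of all subsequential limits of sequences whose $j$th term is the state of an open vertex in the $j$th equilibrium. This set is compact. Since $z_\pm \geq 0$, every state of an equilibrium satisfies
\begin{equation}\label{e.pos}
a^2 \leq bm \qquad \text{and} \qquad b^2 \leq an \, .
\end{equation}
These bounds pass to the limit. So each state in $\mc{S}$ is idle or active, and active states have $m,n>0$. Let $\mc{Z}$ be the set of payoffs of states in $\mc{S}$.

\begin{lemma}\label{l.idle}
Let $z^* = (m^*,n^*) \in \mc{Z}$ be distinct from the three terminal payoffs. Suppose that, for some $\phi>0$,
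\begin{equation}\label{e.touch}
\phi(m-m^*)+(n-n^*) \leq o\big(|z-z^*|\big) \qquad \text{as $z \to z^*$ in $\mc{Z}$} \, .
\end{equation}
Then some active state of $\mc{S}$ has payoff $z^*$.
\end{lemma}

{\bf Proof.} Suppose not. Let $c = \min\{\phi,1\}/6$ and
$$
\psi(z) = \phi(m-m^*)+(n-n^*) - c\,\|z-z^*\|_1 \, .
$$
By Lemma~\ref{l.turn}(4), $\E\,\Delta\psi \geq \phi a+b-6c(a+b) \geq 0$ in every equilibrium.

Let $\mc{Q}$ be the closed quadrant $\{ z \leq z^*+(\rho,\rho) \}$. Points of $\mc{Q}$ at which $\psi \geq 0$ lie within $O(\rho)$ of $z^*$. By~\eqref{e.touch}, we may fix $\rho>0$ so small that $\psi<0$ on $(\mc{Z} \cap \mc{Q}) \setminus \{z^*\}$ and at any terminal payoff in $\mc{Q}$. Set $F=(\psi+\epsilon)^+ {\bf 1}_{\mc{Q}}$. For small $\epsilon>0$, $F$ vanishes near each terminal payoff.

We claim that, for small $\epsilon$ and large $j$, every open vertex at which $F(z)>0$ has $\|z-z^*\|_1$, $A$ and $B$ all less than $\rho/2$. Indeed, a sequence of exceptions with $\epsilon \to 0$ and $j \to \infty$ would have a limit state with $z \in \mc{Q}$ and $\psi(z) \geq 0$. Such a state has payoff $z^*$ and is idle, so it is not a limit of exceptions.

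By Lemma~\ref{l.turn}(2), all neighbours of such a vertex have payoffs in $\mc{Q}$. Thus $F(z(X_t))$ is a bounded non-negative submartingale. It tends to zero by Lemma~\ref{l.turn}(1), so $F(z(v))=0$ at every vertex when $j$ is large. This contradicts $z^* \in \mc{Z}$. \qed

\begin{lemma}\label{l.parabola}
In every equilibrium, $\sqrt{m}+\sqrt{n/x} \leq 1$. In particular, $m \leq (d/x)^2$.
\end{lemma}

{\bf Proof.} Take the limit set of the constant sequence. Suppose that $w(z)=\sqrt m+\sqrt{n/x}$ attains a maximum greater than one at $z^* \in \mc{Z}$. Both coordinates of $z^*$ are positive, so~\eqref{e.touch} holds and some active state has payoff $z^*$.

Write $z_\pm=(m_\pm,n_\pm)$ for this state, and $p=1-q=a/(a+b)$. By Lemma~\ref{l.turn}(3) and passage to the limit, $z_\pm \geq 0$, and each of these points is at most some terminal payoff or point of $\mc{Z}$. Hence $w(z_\pm) \leq w(z^*)$. From~\eqref{e.children}, $m^*=p^2m_+ +(1-p^2)m_-$, and so
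$$
\big( p\sqrt{m_+}+q\sqrt{m_-} \big)^2 - m^* = 2pq\big( \sqrt{m_+m_-}-m_- \big) \geq 0 \, ,
$$
with equality only if $m_-=0$. The corresponding bound for $n^*$ gives $w(z^*) \leq p\,w(z_+)+q\,w(z_-)$. Equality must hold, so $m_-=0$ and $w(z_-)=w(z^*)>1$. This is impossible because $n_- \leq x$.

The last assertion follows from $1-\sqrt{n/x} \leq 1-n/x$. \qed

\section{The shape of a trail}

The \emph{base} of a trail is the point $(m_{-\infty},n_\infty)$. Let $s = R \circ L^{-1}$. By~\eqref{e.trail},
\begin{equation}\label{e.slopes}
y_{i+1}-y_i = (A_i,-B_{i+1}) \, , \qquad \phi_i = L(\beta_i) \, , \qquad \phi_{i+1}=R(\beta_i)=s(\phi_i) \, .
\end{equation}
The inequality $L(\beta/4) \geq R(\beta)$ reduces to $(2-\beta)^2 \geq 0$. Therefore
\begin{equation}\label{e.quarter}
\beta_{i+1} \leq \beta_i/4 \, ,
\end{equation}
and $\phi_i$ decreases from infinity to zero.

\begin{lemma}\label{l.shape}
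\leavevmode
\begin{enumerate}
\item There is a continuous increasing unbounded function $g:(0,\infty) \to (0,\infty)$ such that every trail satisfies
$$
n_i-n_\infty = B_i \, g(\phi_i) \, , \qquad m_{i-1}-m_{-\infty} = A_{i-1} \, g(1/\phi_i) \, .
$$
Moreover $g(\phi) \leq \phi$, and $g(\phi)/\phi^2$ is non-increasing.
\item For $m,n>0$ there is a unique trail with base $(0,0)$ and $y_0=(m,n)$. Let $H(m,n)$ be its value of $B_0$. If $n \leq n'$, then
$$
H(m,n) \leq (n/n')^{1/3} H(m,n') \, .
$$
\end{enumerate}
\end{lemma}

{\bf Proof: (1).} For $\phi=L(\beta)$, put $\rho(\phi)=\beta^2/(1+2\beta)$, so that $B_{i+1}=\rho(\phi_i)B_i$. Since $n_i-n_\infty=\sum_{j>i}B_j$, the first formula holds with $g=\lim g_N$, where
$$
g_1=\rho \, , \qquad g_{N+1}=\rho \cdot (1+g_N \circ s) \, .
$$
The second formula follows by role reversal. If $g_N(\phi) \leq \phi$ for all $\phi$, then $g_N(s(\phi)) \leq R(\beta) \leq \beta$, and so $g_{N+1}(\phi) \leq \beta^2 \leq \phi$. Thus $g(\phi) \leq \phi$.

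Write $e(f)$ for $\mathrm{d}\log f/\mathrm{d}\log\phi$. Direct calculation gives
$$
e(\rho)=\frac{2+2\beta}{1+4\beta} \, , \qquad e(s)=\frac{(4+\beta)(1+2\beta)}{(2+\beta)(1+4\beta)} \leq \frac{3(1+\beta)}{1+4\beta} \, .
$$
If $0 \leq e(g_N) \leq 2$, then the bound $g_N \circ s \leq \beta$ yields
$$
0 \leq e(g_{N+1}) \leq e(\rho)+\frac{\beta}{1+\beta} \cdot 2 \cdot e(s) \leq \frac{2+2\beta+6\beta}{1+4\beta}=2 \, .
$$
So $g$ is non-decreasing and $g(\phi)/\phi^2$ is non-increasing, which makes $g$ continuous. It is strictly increasing and unbounded because $g=\rho\cdot(1+g \circ s)$.

{\bf (2).} A trail with base $(0,0)$ and $\phi_0=\phi$ has
$$
\frac{B_0}{m_0}=u(\phi):=\frac{\phi}{1+g(1/\phi)} \, , \qquad \frac{n_0}{m_0}=u(\phi)g(\phi) \, .
$$
The function $ug$ is an increasing bijection of $(0,\infty)$. Existence and uniqueness thus follow from Theorem~\ref{t.hammond}(2). Let $\phi \leq \phi'$ correspond to $n \leq n'$, and set $r=u(\phi')/u(\phi)=H(m,n')/H(m,n)$. Then $r \geq \phi'/\phi$, so
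$$
n'/n = r \, g(\phi')/g(\phi) \leq r(\phi'/\phi)^2 \leq r^3 \, . \qed
$$

\chapter{The battlefield}\label{c.battle}

Here we prove Theorem~\ref{t.battle}. Fix an equilibrium and a parameter $\eta \in (0,1/8]$, and set
$$
K=\max\big\{ 2(x\eta)^{-2} , \, 2/x \big\} \, , \qquad \delta=(1-\eta)/K \, .
$$

\begin{definition}\label{d.critical}
An open vertex $v$ is \emph{$\eta$-critical} if either
\begin{enumerate}
\item $d(v) \geq \delta$ and $B(v) \geq (1-\eta)d(v)$; or
\item $v$ is adjacent to $\partial_+$ and $m(v) \leq 1/4$.
\end{enumerate}
\end{definition}
In the second case $A(v) \geq 3/4$. So the total stake at a critical vertex is at least a positive constant that depends only on $x$ and $\eta$.

Lemma~\ref{l.turn}(2) has two consequences that we use repeatedly: for $u \in O$ and $v \sim u$,
\begin{equation}\label{e.dB}
d(u)-d(v) \leq B(u) \leq d(u) \, .
\end{equation}

\section{Stakes away from critical vertices}

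\begin{lemma}\label{l.cascade}
If no $\eta$-critical vertex lies within distance $r$ of $v \in O$, then
$$
B(v) \leq \max\big\{ Kd(v)^2 , \, x^2 \, 2^{-2^r} \big\} \, .
$$
\end{lemma}

{\bf Proof.} Suppose that $B(v)>Kd(v)^2$. By~\eqref{e.dB}, $d(v)<1/K \leq x/2$, so $m(v) \leq 1/4$ by Lemma~\ref{l.parabola}. As $v$ is not critical, it is not adjacent to $\partial_+$.

Let $u$ be a possible move for Maxine from $v$. Then $m(u) \geq A(v) \geq B(v)/2>0$, so $u$ is open. By Lemma~\ref{l.parabola},
$$
d(u) \geq x\sqrt{B(v)/2} \geq d(v)/\eta \, ,
$$
and~\eqref{e.dB} gives $B(u) \geq (1-\eta)d(u)$. If $u$ is not critical, then $d(u)<\delta$, and hence $B(u)>Kd(u)^2$.

We may therefore iterate, obtaining a path $v=v_0,\dots,v_r$ with $B(v_{k+1}) \geq \sqrt{c\,B(v_k)}$, where $c=(1-\eta)^2x^2/2$. At its end, $B(v_r)<1/K \leq c/2$. Thus $B(v)/c \leq (B(v_r)/c)^{2^r} \leq 2^{-2^r}$. \qed

\section{Critical vertices exist}

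\begin{proposition}\label{p.critical}
For each $\eta \in (0,1/8]$, every equilibrium has an $\eta$-critical vertex.
\end{proposition}

{\bf Proof.} Suppose there is none. By Lemma~\ref{l.cascade}, $B \leq Kd^2$ on $O$. Considering the cases $d<\delta$ and $d \geq \delta$, we find that $B \leq (1-\eta)d$ on $O$. By~\eqref{e.dB}, we obtain the Harnack inequality
\begin{equation}\label{e.harnack}
d(u) \leq d(v)/\eta \qquad \text{for $u \in O$ and $v \sim u$} \, .
\end{equation}
We will deduce that a counter with a small shortfall is trapped.

Let $D=d-xm/2$, so that $d/2 \leq D \leq d$. By Lemma~\ref{l.turn}(4), with $C_1=4+x+4/x$,
$$
\E\,\Delta D=-(b+xa/2) \, , \qquad \E|\Delta D| \leq C_1(b+xa/2) \, .
$$
Since $e^y \leq 1+y+y^2$ for $|y| \leq 1$, it follows that
\begin{equation}\label{e.super}
\E \exp\big\{ \Delta D/(C_1J) \big\} \leq 1 \qquad \text{at any vertex where $|\Delta D| \leq J$} \, .
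\end{equation}

Let $O_t=\{ v \in O : D(v) \leq t \}$. Let $J(t)$ be the supremum of $|D(u)-D(v)|$ over $v \in O_t$ and $u \sim v$, with $\sup\emptyset=0$. For $v \in O_t$, consider the vertices that the counter could reach from $v$ in at most two moves, and let $\mu(v)$ be the supremum of $m$ on them. For small $t$, \eqref{e.harnack}, Lemma~\ref{l.parabola} and the absence of critical vertices show that none of them lies in $\partial_+$ and that all have $d \leq 2t/\eta^2$.

For $u \sim v$ we have $|n(u)-n(v)| \leq \max\{B(u),B(v)\}$, where $B(u)$ is omitted if $u \in \partial_-$. Using $B \leq 2A$ and Lemma~\ref{l.turn}(2), we get
\begin{equation}\label{e.jump}
|D(u)-D(v)| \leq (2+x)\mu(v) \, .
\end{equation}
By Lemma~\ref{l.parabola}, there is thus a constant $C_2>0$ such that $J(t) \leq C_2t^2$ for small $t$.

Fix a small $t>0$, and set $t_k=t(1+2^{-k})$ and $J_k=4^{1-k}C_2t^2$. We show by induction that $J(t_k) \leq J_k$. The case $k=0$ has just been proved. Assume the bound at $k$, and let $t'=t_k-2^{-k-2}t$ be the midpoint of $t_{k+1}$ and $t_k$. If Maxine wins, then $D(X_\cdot)$ tends to $x/2>t_k$. So~\eqref{e.super} and optional stopping give, for play from any $w \in O_{t'}$,
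\begin{equation}\label{e.trap}
m(w) \leq \PP(\text{Maxine wins}) \leq \exp\Big\{ -\frac{2^k}{16C_1C_2t} \Big\} \, .
\end{equation}
For small $t$ we have $2J_k \leq 2^{-k-2}t$, so two moves from $O_{t_{k+1}}$ keep $D$ at most $t'$. Put $y=2^k/t$. By~\eqref{e.jump} and~\eqref{e.trap},
$$
J(t_{k+1}) \leq (2+x)e^{-y/(16C_1C_2)} \leq C_2y^{-2}=J_{k+1} \, .
$$
The second inequality holds for all $y \geq 1/t$ if $t$ is small. This completes the induction.

Letting $k \to \infty$, we find that $J(t)=0$ and that $m=0$ on $O_t$. Since $O$ is connected, $O_t$ is all of $O$ or is empty. In the first case, $m$ vanishes on $O$. In the second, \eqref{e.harnack} shows that $\partial_-$ has no open neighbour, so $D(X_\cdot)$ cannot tend to zero. Mina then almost surely does not win, and $n$ vanishes on $O$.

In either case~\eqref{e.pos} shows that all stakes are zero. The player whose payoff is zero can now steer the counter along a winning path, using positive stakes of arbitrarily small sum. This contradicts equilibrium. \qed

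\section{Proof of the battlefield theorem}

{\bf Proof of Theorem~\ref{t.battle}(1).} Take $\eta=1/8$, and choose $c$ so small that every critical vertex lies in $\mc{B}$. Then apply Proposition~\ref{p.critical}.

{\bf (2).} We need only assume that the route avoids the set of critical vertices. Write $d_j=d(v_j)$ and $\epsilon=x^2 2^{-2^r}$.

Suppose that $B(v_j)>\epsilon$. Then $B(v_j) \leq Kd_j^2$ by Lemma~\ref{l.cascade}. As $v_j$ is not critical, it follows that $B(v_j) \leq 7d_j/8$, and so $d_j \leq 8d_{j-1}$ by~\eqref{e.dB}. In all cases, then,
$$
d_j \leq d_{j-1}+\max\{ \epsilon , 64Kd_{j-1}^2 \} \, , \qquad d_0=0 \, .
$$
If $64K\ell^2\epsilon \leq 1$, induction gives $d_j \leq j\epsilon$ for $j \leq \ell$. Otherwise $d_\ell \leq x \leq 64Kx\ell^2\epsilon$.

{\bf (3).} Fix an integer $k>16/\delta$. By the preceding argument, applied with $r-k$ in place of $r$, it suffices to show that every critical vertex lies within distance $k$ of $\partial_+$. (The case $r<k$ is absorbed by the constants.)

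Suppose that a critical vertex $v_0$ is further away. It is of the first kind in Definition~\ref{d.critical}. For $j<k$, use Lemma~\ref{l.turn}(3) to choose a move $v_{j+1}$ for Maxine from $v_j$ with
$$
\omega_j := n(v_j)-n(v_{j+1}) \geq b(v_j)^2/a(v_j) \, .
$$
The vertex $v_{j+1}$ is open, and it is active because $B(v_{j+1}) \geq \omega_j>0$. The inequality $(2a-b)^2 \geq 0$ gives $A(v_j) \geq B(v_j)-\omega_j/4$. These two bounds show that $m+B+3n/4$ is non-decreasing along the path.

Since $\sum_{j<k}A(v_j) \leq 1$, some $j<k$ has $B(v_j) \leq 2/k$. Since $x \geq 4/3$, Lemma~\ref{l.turn}(1) gives $m+3n/4 \leq 3x/4$ everywhere. Hence
$$
B(v_0) \leq 3d(v_0)/4+2/k<7d(v_0)/8 \, ,
$$
contrary to criticality. \qed

\chapter{Comparison with trails}\label{c.compare}

The next definition isolates what we need from an equilibrium. Its last inequality records that a move can be undone.

\begin{definition}\label{d.scheme}
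A \emph{scheme} is a compact set of states, each idle or active, with the following property and its role reversal. For each active state $\xi=(m,n,a,b)$ in the set, there are states $\xi^+$ and $\hat\xi^+$ in the set, both with first coordinate $m+A$, such that
$$
n(\xi^+) \leq n-b^2/a \leq n(\hat\xi^+) \, , \qquad \text{and} \qquad n(\xi')+B(\xi') \geq n \quad \text{for $\xi' \in \{\xi^+,\hat\xi^+\}$} \, .
$$
The states provided by role reversal are denoted $\xi^-$ and $\hat\xi^-$.
\end{definition}
Two states appear because moves may be random. For an idle state we set $\xi^+=\xi$. For an active state,
\begin{equation}\label{e.undo}
B(\xi^+) \geq n-n(\xi^+) \geq b^2/a \, .
\end{equation}

Given a trail, let $f:[m_{-\infty},\infty) \to \R$ be the continuous function that interpolates linearly between the points $y_i$ and equals $n_\infty$ beyond $m_\infty$. It is convex and non-increasing. Set
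$$
\Pi=\{ (m,n) : m \geq m_{-\infty} , \ n \geq f(m) \} \, , \qquad \bx=[m_{-\infty},m_\infty] \times [n_\infty,n_{-\infty}] \, .
$$
The interior of $\Pi$ is denoted $\Pi^\circ$. A point is \emph{under} the trail if it lies in the compact set $\bx \setminus \Pi^\circ$. A scheme is under the trail if all its payoffs are. In that case every active state has $z_\pm \notin \Pi^\circ$, because $z_\pm \leq z(\hat\xi^\pm)$.

\section{A gradient estimate}

\begin{proposition}\label{p.gradient}
Suppose that every payoff in a scheme is at least the base of a given trail. If a state in the scheme has $z \leq y_i$, then $A \leq A_i$ and $B \leq B_i$.
\end{proposition}

{\bf Proof.} Translate so that the base is $(0,0)$. For a state $\xi$ and an index $i$, set $\theta=\max\{A/A_i,B/B_i\}$, and call $\theta y_i-z$ the \emph{gap} of the pair $(\xi,i)$. A counterexample has a gap $\gamma$ with both coordinates positive.

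Consider all pairs whose gap is at least $\gamma$. Their states are active. For these pairs, $\theta n_i$ is bounded away from zero and $\theta B_i \leq 2(A+B)$ is bounded. Since $n_i/B_i=g(\phi_i) \to 0$ as $i \to \infty$, the index is bounded above. By role reversal, it is bounded below. We may thus choose such a pair that maximises the sum of the coordinates of the gap and, subject to this, maximises~$i$.

The quantities $a$ and $b$ are weighted geometric means of $a^2/b$ and $b^2/a$. If both of the inequalities
$$
b^2/a \geq \theta b_i^2/a_i \, , \qquad a^2/b \geq \theta a_i^2/b_i
$$
failed, we would have $a<\theta a_i$ and $b<\theta b_i$, contrary to the definition of $\theta$.

Suppose the first inequality holds. By~\eqref{e.undo}, $B(\xi^+) \geq \theta B_{i+1}$. So the gap of $(\xi^+,i+1)$ is at least
$$
\theta y_{i+1}-z(\xi^+) \, \geq \, \theta y_i-z+\big( \theta A_i-A \, , \, b^2/a-\theta b_i^2/a_i \big) \, \geq \, \theta y_i-z \, .
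$$
This contradicts our choice of pair.

Hence only the second inequality holds. The same calculation for $(\xi^-,i-1)$, together with maximality of the gap, forces $B=\theta B_i$ and $a^2/b=\theta a_i^2/b_i$. Then $L(\beta)=L(\beta_i)$ and $(a,b)=\theta(a_i,b_i)$. So the first inequality holds after all, a contradiction. \qed

\section{Corners}

The \emph{corners} of a state are the points $(m+A,n)$ and $(m,n+B)$. The states of a trail have corners $(m_k,n_{k-1})$, $k \in \Z$.

\begin{lemma}\label{l.corner}
Let a scheme be under a trail, and let $(p,q)$ be a corner of one of its states.
\begin{enumerate}
\item If $\beta_k \leq 1$ and $p \geq m_k$, then $p-m_k \leq 2(n_{k-1}-q)$.
\item For any $k$, if $(p,q) \geq (m_k,n_{k-1})$, then $(p,q)=(m_k,n_{k-1})$.
\end{enumerate}
\end{lemma}

{\bf Proof: (1).} The corner $(m+A,n)$ of $\xi$ has the same first coordinate as the second corner of $\xi^+$, and is no higher. So we may take $(p,q)=(m,n+B)$ for a state $\xi$. We follow a winning streak for Maxine, and show that a violation would carry her payoff beyond $m_\infty$.

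Set $\xi_k=\xi$ and $\xi_{j+1}=\xi_j^+$. For $j \geq k$, put
$$
P_j=m(\xi_j)-m_j \, , \qquad N_j=n_j-n(\xi_j) \, ,
$$
and let $N_{k-1}=n_{k-1}-q$. Since the scheme is under the trail,
\begin{equation}\label{e.PN}
P_j \geq 0 \quad \text{implies} \quad N_j \geq 0 \, .
\end{equation}
Define
$$
\alpha_j=\frac12+\frac{3}{2(1+\beta_j)} \leq 2 \, , \qquad \kappa_j=\frac{3}{2\beta_j(1+\beta_j)} \, .
$$
For all $a,b>0$, we have the identity
$$
A-\alpha_jB+\kappa_j \, b^2/a \, = \, \kappa_j(b-\beta_ja)^2/a \, .
$$
For the trail, it gives $A_j=\alpha_jB_j-\kappa_j(n_j-n_{j+1})$. For the streak, it and~\eqref{e.undo} give
$$
A(\xi_j) \geq \alpha_jB(\xi_j)-\kappa_j\big( n(\xi_j)-n(\xi_{j+1}) \big) \, ,
$$
which also holds trivially if $\xi_j$ is idle. Moreover $B(\xi_j)-B_j \geq N_j-N_{j-1}$ for $j \geq k$. Subtracting, we obtain
\begin{equation}\label{e.step}
P_{j+1}-P_j \geq \alpha_j(N_j-N_{j-1})-\kappa_j(N_{j+1}-N_j) \, .
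\end{equation}

Let $\kappa'_k=0$, and $\kappa'_j=\kappa_{j-1}$ for $j>k$. Set $Q_j=P_j-\alpha_jN_{j-1}+\kappa'_jN_j$. Then~\eqref{e.step} reads
$$
Q_{j+1} \geq Q_j+\big( \alpha_j+\kappa_j-\alpha_{j+1}-\kappa'_j \big)N_j \, .
$$
The coefficient of $N_j$ is non-negative. Indeed, $\alpha_j+\kappa_j-\alpha_{j+1} \geq \tfrac32(\beta_j^{-1}-1) \geq 0$, and for $j>k$ the bounds~\eqref{e.quarter} and $\beta_{j-1} \leq 1$ give $\tfrac32(\beta_j^{-1}-1) \geq \tfrac32\beta_{j-1}^{-1} \geq \kappa_{j-1}$.

Suppose that $Q_k>0$. We claim that $N_j \geq 0$ and $Q_j \geq Q_k$ for all $j \geq k$. For $j=k$, use~\eqref{e.PN}. If the claim holds at $j$, then $Q_{j+1} \geq Q_k>0$, so $P_{j+1}+\kappa_jN_{j+1}>0$. By~\eqref{e.PN}, this forces $N_{j+1} \geq 0$, and the claim follows.

On the other hand, Lemma~\ref{l.shape}(1) and $B_j=\beta_{j-1}b_{j-1}$ give, for $j>k$,
$$
Q_j \leq (m_\infty-m_j)+\kappa_{j-1}(n_j-n_\infty) \leq (m_\infty-m_j)+\tfrac32 \, b_{j-1}\phi_j \, ,
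$$
which tends to zero. This contradiction shows that $Q_k \leq 0$. Hence $0 \leq P_k \leq \alpha_kN_{k-1} \leq 2N_{k-1}$, as required.

{\bf (2).} If $\beta_k \leq 1$, this follows from the first part. Otherwise $\beta_{k-1}>1$, and it follows from the role reversal of the first part. \qed

\section{Active states cannot touch the polygon}

The next result is the core of the argument.

\begin{proposition}\label{p.polygon}
Let a scheme be under a trail, and suppose that all its states have $m<m_\infty$ and $n<n_{-\infty}$. Then every state whose payoff lies in $\Pi$ is idle.
\end{proposition}

{\bf Proof.} Suppose that an active state has $z \in \Pi$. After reindexing the trail, $z=(1-t)y_0+ty_1$ for some $t \in [0,1)$.

\emph{Step 1: contact inside an edge is impossible.} Suppose that $t>0$. By role reversal we may assume that $\phi_1 \leq 1$, which means that $\beta_1 \leq 1/2$.

Lemma~\ref{l.corner}(2) gives $m+A<m_2$ and $n+B<n_{-1}$. The chord from $z$ to the point of $\partial\Pi$ at height $n+B$ thus has slope less than $\phi_0$. Since $z_- \notin \Pi^\circ$, we get $L(\beta)<\phi_0$. Likewise $R(\beta)>\phi_2$. By~\eqref{e.slopes},
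$$
\beta_1<\beta<\beta_0 \, , \qquad \text{and so} \qquad R(\beta)<\phi_1<L(\beta) \, .
$$
Both $z_+$ and $z_-$ therefore lie strictly above the line through $y_0$ and $y_1$. It follows that $m+A=m_1+\sigma A_1$ for some $\sigma \in (0,1)$, and that $z_+$ lies on or below the edge $[y_1,y_2]$. Similarly, $z_-$ lies on or below the line through $y_{-1}$ and $y_0$.

Since $A=(1-t)A_0+\sigma A_1$, the condition on $z_+$ has the two equivalent forms
\begin{align}
A\big( \phi_1-R(\beta) \big) &\leq \sigma A_1(\phi_1-\phi_2) \, , \label{e.r1} \\
(1-t)A_0\big( \phi_1-R(\beta) \big) &\leq \sigma A_1\big( R(\beta)-\phi_2 \big) \, . \label{e.r2}
\end{align}
Since $a^2/b=A/(\beta(2+\beta))$, the condition on $z_-$ is
\begin{equation}\label{e.l1}
tA_0(\phi_0-\phi_1) \leq \frac{A}{\beta(2+\beta)}\big( \phi_0-L(\beta) \big) \, .
\end{equation}
Note also that $A_1=\beta_1(2+\beta_1)A_0$. For $0<y<\beta_0$, define
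$$
G(y)=\frac{L(\beta_0)-L(y)}{(2+y)\big( R(\beta_0)-R(y) \big)}=\frac{(2+\beta_0)(1+2\beta_0+2y)}{2\beta_0+(2+\beta_0)y} \, .
$$
This function is decreasing, because $4\beta_0<(1+2\beta_0)(2+\beta_0)$. Eliminating $A$ between~\eqref{e.r1} and~\eqref{e.l1}, we find that
\begin{equation}\label{e.t}
t \, \leq \, \sigma \, \frac{\beta_1 \, G(\beta)}{\beta \, G(\beta_1)} \, \leq \, \sigma \, \frac{\beta_1}{\beta} \, .
\end{equation}

Now apply Lemma~\ref{l.corner}(1), with $k=1$, to the corner $(m+A,n)=(m_1+\sigma A_1,n_0-tB_1)$. It gives
$$
\sigma \leq 2t \, \frac{B_1}{A_1}=2t \, \frac{1+2\beta_1}{2+\beta_1} \leq \frac{8t}{5} \, .
$$
Together with~\eqref{e.t}, this shows that $\beta \leq 8\beta_1/5 \leq 4/5$. On $[0,4/5]$ we have $R' \leq 1/2$, so $R(\beta)-\phi_2 \leq (\beta-\beta_1)/2$. Also $R(\beta) \leq 2\beta/7 \leq \beta_1/2$, so $\phi_1-R(\beta) \geq \beta_1(1+4\beta_1)/2$. By~\eqref{e.r2} and the bound $\beta(2+\beta_1) \leq 4\beta_1$,
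$$
1-t \, \leq \, \sigma(\beta-\beta_1) \, \frac{2+\beta_1}{1+4\beta_1} \, \leq \, \sigma \, \frac{\beta-\beta_1}{\beta} \, .
$$
Adding this to~\eqref{e.t} gives $1 \leq \sigma$, a contradiction.

\emph{Step 2: contact at a vertex propagates.} So $z=y_0$. By Lemma~\ref{l.corner}(2), $A \leq A_0$ and $B \leq B_0$. Since $z_\pm \notin \Pi^\circ$, we have $R(\beta) \geq \phi_1$ and $L(\beta) \leq \phi_0$. Hence $\beta=\beta_0$, and $z_+$ lies on the segment $(y_0,y_1]$.

The payoff of $\hat\xi^+$ is not in $\Pi^\circ$, so it equals $z_+$. This state is active, because $B(\hat\xi^+) \geq b^2/a$. By Step~1, $z_+=y_1$. Iterating, we find that every $y_i$ with $i \geq 0$ is a payoff of the scheme. By compactness some state has $m=m_\infty$, contrary to hypothesis. \qed

\section{Trails are barriers}

\begin{proposition}\label{p.barrier}
Let $\mc{S}$ be the limit set of a sequence of equilibria, and let $\mc{S}' \supseteq \mc{S}$ be a scheme. Suppose that the three terminal payoffs, and all payoffs of $\mc{S}' \setminus \mc{S}$, are under a given trail. Then $\mc{S}'$ is under this trail.
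\end{proposition}

{\bf Proof.} The box of the trail contains $[0,1] \times [0,x]$, and hence all payoffs of $\mc{S}'$. Suppose that some payoff lies in $\Pi^\circ$. Dilate the trail about its base by the largest factor for which its polygon still contains a payoff of $\mc{S}'$. This factor exceeds one, so the dilated polygon contains no point that is under the original trail.

From now on, $f$, $\Pi$ and $\phi_i$ refer to the dilated trail. Proposition~\ref{p.polygon} applies to it. So the set $\mc{C}$ of states with payoff in $\Pi$ is non-empty, compact, and consists of idle states. Their payoffs lie on finitely many edges.

We smooth the corners of $\Pi$ in order to use Lemma~\ref{l.idle}. Let $f_\epsilon(m)=\epsilon^{-1}\int_m^{m+\epsilon}f$. This function is non-increasing and continuously differentiable, and it tends uniformly to $f$ as $\epsilon \to 0$. The states that maximise $n-f_\epsilon(m)$ over $\mc{S}'$ therefore approach $\mc{C}$. Hence there is $h>0$ such that, for small $\epsilon$, every maximiser $(m,n,a,b)$ has the following properties.
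\begin{itemize}
\item It belongs to $\mc{S}$, and its payoff is not terminal.
\item For some $i$, we have $-f_\epsilon' \in [\phi_{i+1},\phi_i]$ on $[m-h,m+h]$, while $A<h$ and $B<h\phi_{i+1}$.
\end{itemize}
A maximiser satisfies~\eqref{e.touch} with $\phi=-f_\epsilon'(m)$. By Lemma~\ref{l.idle}, we may choose it to be active.

The points $z_\pm \leq z(\hat\xi^\pm)$ lie on or below the vertical translate of the graph of $f_\epsilon$ that passes through $z$. This translate reaches height $n+B$ at abscissa $m-w$ for some $w \in (0,h)$, and $a^2/b \geq w$. Thus
$$
R(\beta) \geq \frac1A\int_m^{m+A}(-f_\epsilon') \geq \phi_{i+1}=R(\beta_i) \, , \qquad
L(\beta) \leq \frac1w\int_{m-w}^m(-f_\epsilon') \leq \phi_i=L(\beta_i) \, .
$$
So $\beta=\beta_i$, and equality holds throughout. Then $-f_\epsilon'$ equals $\phi_i$ just to the left of $m$ and $\phi_{i+1}$ just to the right. This contradicts its continuity. \qed

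\chapter{The universality of $\lambda$}\label{c.main}

Here we prove Theorem~\ref{t.main}(1), of which Theorem~\ref{t.main}(2) is an immediate consequence. Exchanging the players and rescaling the currency replaces $x$ by $1/x$, so we take $x>\lambda^{-1}$.

Suppose that the assertion fails. Then there is a sequence of equilibria such that, in the $j$th, $a+b \leq 1/j$ at every open neighbour of $\partial_+$. Let $\mc{S}$ be its limit set. With $\sup\emptyset=0$, put
$$
\alpha=\limsup_{j \to \infty} \ \sup\{ m(v) : v \in O \text{ is adjacent to } \partial_- \} \, .
$$

An active state of $\mc{S}$ is a limit of states at active vertices that are not adjacent to $\partial_+$. Maxine's moves from such vertices lead to positive values of $m$, and so to open vertices. By Lemma~\ref{l.turn}(3), one of these moves has $n$ at most its mean and one has $n$ at least its mean. The graph is undirected, so Lemma~\ref{l.turn}(2) gives $n(u)+B(u) \geq n(v)$ for any move from $v$ to an open vertex $u$. Passing to a subsequence, we obtain states $\xi^+,\hat\xi^+ \in \mc{S}$ as required by Definition~\ref{d.scheme}. The same reasoning supplies $\xi^-$ and $\hat\xi^-$, except when the chosen move of Mina enters $\partial_-$.

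\section{There is no battle at Mina's target}

\begin{lemma}\label{l.alpha}
We have $\alpha=0$.
\end{lemma}

{\bf Proof.} Suppose that $\alpha>0$. We use a trail to continue the equilibria past Mina's target. A trail with $n_\infty=0$ has $n_0/A_0=\phi_1(1+g(\phi_1))$, and this quantity takes every positive value. So there is a trail with
$$
y_0=(0,x) \, , \qquad n_\infty=0 \, , \qquad m_1=A_0=\alpha \, .
$$
Its slopes decrease, so $x/m_\infty$ is at most its Mina margin. By Theorem~\ref{t.hammond}(1), $m_\infty \geq \lambda x>1$.

Form $\mc{S}'$ by adding to $\mc{S}$ the states of this trail and their two idle limits. When Mina's move enters $\partial_-$, we may use the trail's state at index zero for $\xi^-$ or $\hat\xi^-$. The required inequality $m_0+A_0 \geq m$ holds by the definition of $\alpha$. So $\mc{S}'$ is a scheme. By Proposition~\ref{p.barrier}, it is under the trail.

We claim that, for each $k \geq 1$, some state $\xi \in \mc{S}$ has
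\begin{equation}\label{e.tight}
m=m_k \qquad \text{and} \qquad n+B \geq n_{k-1} \, .
\end{equation}
For $k=1$, take a limit of states at neighbours of $\partial_-$ along which $m \to \alpha$.

Assume~\eqref{e.tight} at $k$. Since $\xi$ is under the trail, $n \leq n_k$. Proposition~\ref{p.gradient} then gives $A \leq A_k$ and $B \leq B_k$. So $z=y_k$ and $B=B_k$, and $\xi$ is active.

If $b^2/a>b_k^2/a_k$, then $z(\xi^+) \leq y_{k+1}$ and $B(\xi^+)>B_{k+1}$, contrary to Proposition~\ref{p.gradient}. Thus $b^2/a \leq b_k^2/a_k$, and likewise $a^2/b \leq a_k^2/b_k$. These bounds give $a \leq a_k$ and $b \leq b_k$. Since $B=B_k$, both are equalities. By~\eqref{e.undo}, the state $\xi^+ \in \mc{S}$ satisfies~\eqref{e.tight} at $k+1$.

The claim implies that $m_k \leq 1$ for all $k$, contrary to $m_\infty>1$. \qed

Active states have $m>0$. By Lemma~\ref{l.alpha}, they are not limits of states at neighbours of $\partial_-$. So $\mc{S}$ is itself a scheme.

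\section{There is no battle elsewhere}

The strict inequality $\lambda x>1$ leaves room to lower the base of our barriers.

\begin{lemma}\label{l.nu}
There is $\nu>0$, depending only on $x$, such that the three terminal payoffs are under every trail with base $(0,-\nu)$ and $n_{-\infty}=x$.
\end{lemma}

{\bf Proof.} Write $\lambda x=1+2\gamma$. For any $\nu>0$, such a trail has $m_\infty \geq \lambda(x+\nu) \geq 1+2\gamma$. We need only ensure that $f(1) \geq 0$. Let $k$ be the last index with $m_k \leq 1+\gamma$. By Lemma~\ref{l.shape}(1) and $B_k=\phi_kA_{k-1} \leq \phi_km_k$,
$$
\gamma \leq \sum_{j \geq k}A_j \leq 2\sum_{j \geq k}B_j=2B_k\big( 1+g(\phi_k) \big) \leq 2(1+\gamma)\phi_k(1+\phi_k) \, .
$$
So $\phi_{k+1}=s(\phi_k)$ is at least a constant $\phi_*>0$ that depends only on $\gamma$. The slope of $f$ on $[1,1+\gamma]$ is at least $\phi_*$. Hence $f(1) \geq -\nu+\gamma\phi_*$, and we take $\nu=\gamma\phi_*$. \qed

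{\bf Proof of Theorem~\ref{t.main}(1).} Let $(m,n,a,b) \in \mc{S}$ be active. Consider the trail with base $(0,-\nu)$ and $y_0=(m,n)$, provided by Lemma~\ref{l.shape}(2).

This trail has $n_{-\infty} \leq x$. For otherwise we could shrink it about its base until $n_{-\infty}=x$, which would place $(m,n)$ in the interior of the new polygon. This would contradict Lemma~\ref{l.nu} and Proposition~\ref{p.barrier}. Therefore
$$
H(m,n+\nu)=n_{-1}-n_0 \leq x-n=d \, .
$$
Next apply Proposition~\ref{p.gradient} to the trail with base $(0,0)$ and $y_0=(m,n)$. With Lemma~\ref{l.shape}(2), we obtain
\begin{equation}\label{e.final}
B \, \leq \, H(m,n) \, \leq \, \Big( \frac{n}{n+\nu} \Big)^{1/3}H(m,n+\nu) \, \leq \, \Big( \frac{x}{x+\nu} \Big)^{1/3}d \, .
\end{equation}
Choose $\eta \in (0,1/8]$ with $1-\eta>(x/(x+\nu))^{1/3}$. By Proposition~\ref{p.critical}, each equilibrium in our sequence has an $\eta$-critical vertex. For large $j$ it is of the first kind in Definition~\ref{d.critical}, because stakes next to $\partial_+$ tend to zero. So some state of $\mc{S}$ has $d \geq \delta$ and $B \geq (1-\eta)d$. This state is active and violates~\eqref{e.final}. \qed

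\chapter{Constructing equilibria}\label{c.exist}

Both constructions end with the same verification.

\begin{lemma}\label{l.verify}
Suppose that a pair of time-invariant strategies has mean net payoffs $z \geq 0$, and that the following hold.
\begin{enumerate}
\item At each open vertex, the prescribed stakes and moves are mutual best responses in the one-turn game with continuation payoffs $z$.
\item Along every path, each coordinate of the terminal payoff is at most the limit inferior of that coordinate of $z(X_t)$.
\end{enumerate}
Then the pair is an equilibrium.
\end{lemma}

{\bf Proof.} Consider a deviation by Maxine with finite mean total cost; any other deviation has mean payoff $-\infty$. By the first hypothesis, $m(X_t)$ less her costs up to time $t$ is a supermartingale. By the second, Fatou's lemma and monotone convergence, her mean net payoff is at most $m(X_0)$. The same applies to Mina. \qed

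\section{Graded gameboards}

{\bf Proof of Theorem~\ref{t.main}(3).} Necessity is Theorem~\ref{t.main}(2). For $x \in [\lambda,\lambda^{-1}]$, Theorem~\ref{t.hammond}(1) provides a trail with limits $(0,x)$ and $(1,0)$. At $v$, let the stakes be $a_{h(v)}$ and $b_{h(v)}$. Let Maxine move to a fixed neighbour at height $h(v)+1$, and Mina to one at height $h(v)-1$. By Theorem~\ref{t.hammond}(3), the mean net payoffs are $y_{h(v)}$.

The moves are optimal because $m_i$ increases and $n_i$ decreases. The stakes are optimal because each player's one-turn payoff is concave in her stake, and~\eqref{e.trail} gives the first-order conditions. Finally, $y_{h(X_t)}$ tends to the terminal payoff whenever either player wins. So Lemma~\ref{l.verify} applies. \qed

\section{Finite gameboards}

{\bf Proof of Theorem~\ref{t.exist}.} \emph{Step 1: a discounted fixed point.} Consider triples $(z,\pi_+,\pi_-)$. Here $z:V \to [0,1] \times [0,x]$ takes the terminal values on the targets, and $\pi_\pm(v,\cdot)$ is a law on the neighbours of each $v \in O$. At $v$, let $(m_\pm,n_\pm)$ be the mean of $z$ under $\pi_\pm(v,\cdot)$. Put $M=(m_+-m_-)^+$ and $N=(n_--n_+)^+$, and set
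$$
\Phi(v)=\Big( m_- +\frac{M^3}{(M+N)^2} \, , \ n_+ +\frac{N^3}{(M+N)^2} \Big) \, .
$$
The fractions are read as zero when $M=N=0$, which makes $\Phi$ continuous.

For $\epsilon \in (0,1)$, Kakutani's theorem gives a triple with $z=(1-\epsilon)\Phi$ on $O$, in which $\pi_+(v,\cdot)$ is supported on neighbours maximising $m$, and $\pi_-(v,\cdot)$ on neighbours maximising $n$. Let $p=M/(M+N)$, with any choice of $p \in [0,1]$ if $M=N=0$. Then $\Phi(v) \leq p(m_+,n_+)+(1-p)(m_-,n_-)$. So the sum $S_\epsilon=m+n$ at the fixed point satisfies
\begin{equation}\label{e.sub}
S_\epsilon(v) \leq (1-\epsilon)\max_{u \sim v}S_\epsilon(u) \qquad \text{for $v \in O$} \, .
\end{equation}
Let $\epsilon \to 0$ along a subsequence on which the triples converge. The limit has $z=\Phi$, and its laws are still supported on maximisers. Write $S=m+n$ for the limiting sum.

\emph{Step 2: the strategies.} Call $v \in O$ \emph{contested} if $M,N>0$. At such a vertex, use the moves $\pi_\pm$ and the stakes
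$$
a=\frac{M^2N}{(M+N)^2} \, , \qquad b=\frac{MN^2}{(M+N)^2} \, .
$$
By concavity these are mutual best responses for one turn, and they yield $\Phi(v)=z(v)$.

At an uncontested open vertex, $z(v)=\Phi(v)=(m_+,n_-)$. So $z(v) \geq z(u)$ for every neighbour $u$. Thus $z$ takes a constant value $z_U$ on each connected component $U$ of the set of such vertices.

We claim that some neighbour of $U$ outside $U$ also has payoff $z_U$. The set of these neighbours is non-empty. If the claim fails, $S$ is strictly smaller at each of them than on $U$, and in particular $S$ is positive on $U$. For small $\epsilon$ in the subsequence, a vertex that maximises $S_\epsilon$ over $U$ then violates~\eqref{e.sub}. This proves the claim.

On $U$, let both players stake zero and take the same step along a shortest path through $U$ to such a neighbour. This is optimal for both in the one-turn game, and it yields $z_U$.

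\emph{Step 3: the game ends.} The counter is now a finite Markov chain. A recurrent class contained in $O$ would include a contested vertex, since play leaves each component $U$. But $S(X_t)$ has drift $a+b \geq 0$, which is positive at contested vertices. This is impossible under the stationary law of the class.

So a target is reached almost surely. Since $z(X_t)$ less the accumulated costs is a martingale, $z$ is the pair of mean net payoffs. Lemma~\ref{l.verify} completes the proof. \qed

\chapter{Prospects}

Three questions remain open.

\section{Dominance closer to the threshold}
For every $x>\lambda^{-1}$, Theorem~\ref{t.main} places a battle at Maxine's target. We prove that Mina also dominates along routes that avoid this target only for $x \geq 4/3$. The obstacle is that a battle at the target creates intermediate payoffs, which idle vertices may carry over long distances and which may lie above our barriers. Can $4/3$ be replaced by any $x>\lambda^{-1}$ when the two targets are far apart?

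\section{The converse beyond graded boards}
Suppose that removing a finite set from a connected locally finite graph leaves several infinite components, and that each player is awarded some of them. Does an equilibrium exist for every $x \in [\lambda,\lambda^{-1}]$?

\section{Directed boards}
The questions in~\cite{H} also concern directed boards, such as those that arise from Hex. Our comparison argument depends on~\eqref{e.undo}, and so on the possibility of undoing a move. It gives no information about such games.

\end{document}
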